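\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the operator norm limit for\\ random matrices with a variance profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cheliotis and Louvaris that, under a fourth moment condition, the operator norm of a symmetric random matrix with a variance profile converges to the edge of the limiting spectral distribution. The enumeration of long cycles is replaced by one identity, obtained by averaging over a single row of the matrix. The proof needs less from the variance profile than the original one, and it treats convergence in probability and almost sure convergence together. We also show that the almost sure statement depends on how matrices of different dimensions are coupled, unless six moments are available.
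\end{abstract}

\section{Introduction}

For Wigner matrices with bounded entries, the limit of the operator norm goes back to F\"uredi and Koml\'os \cite{FK}. Bai and Yin \cite{BY} then showed that the fourth moment decides whether the norm converges to the edge of the semicircle law. Both proofs count cycles whose length grows with the dimension. Non-asymptotic bounds that allow unequal variances came later \cite{BvH}. In \cite{BBvH}, a Gaussian matrix is compared with a free operator, whose norm is given by a variational formula of Lehner \cite{Lehner}, and the universality theory of \cite{BrvH} carries the comparison over to other distributions.

For a general variance profile, Zhu \cite{Zhu} expressed the limiting spectral distribution through the densities of trees in a graphon. Absence of outliers when all moments are finite is established in \cite{AEKN}. Cheliotis and Louvaris \cite[Theorem 2.8]{CL} proved that four moments suffice for the norm to converge to the edge of the limit, provided that the profile either increases when the dimension is doubled or converges very fast to a graphon. Their proof rests on a classification of the steps of a long cycle, a procedure that reconstructs the cycle from partial data, and a summation over edge multiplicities \cite[Lemma 9.1, Propositions 3.1 and 3.2]{CL}.

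In this paper we prove their theorem without counting long cycles, and without matrix concentration inequalities, universality or local laws. The main estimate, Proposition \ref{prop:moments}, follows from the identity \eqref{eq:identity} and the inequality $2ab\le a^2/v+vb^2$. Proposition \ref{prop:weights} supplies the weights $v$. What remains is a standard truncation and Wigner's computation of moments of fixed order.

The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They let a random matrix act on vectors of polynomials of bounded degree, obtain Lehner's expression from a weighted quadratic inequality, and bound the error by a number operator. Proposition \ref{prop:moments} follows the same plan. Their matrix concentration theorems concern Gaussian matrices and use commutation relations between creation and annihilation operators; for other distributions they refer to universality principles and to forthcoming work. Our contribution is to replace these operators by averages over whole rows. There are then no commutator terms, and all bounded centered entries are covered at once. Row averages themselves are familiar from local laws \cite{EKYY}. The tree series in Proposition \ref{prop:weights} is the known solution of the quadratic vector equation; see \cite{EM}, where the expansion is also credited to Ottolini. The doubling argument in Section \ref{sec:proof} is that of \cite{CL}, and the truncation is a variant of the one used in \cite{CL} and \cite[Section 2.3]{Tao}.

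One part of \cite[Theorem 2.8]{CL} needs a correction. Its almost sure assertion is stated with $4+\delta$ moments and no condition on the joint law of the matrices, and in that form it is false for $\delta<2$ (Remark \ref{rem:counter}). We prove it for the coupling that the argument in \cite{CL} requires, with four moments only, and for every coupling when $\delta\ge2$.

\smallskip
\noindent\textbf{Notation.} We write $[N]=\{1,\dots,N\}$, $|A|_{\op}$ for the operator norm of a matrix, and $\|A\|_{\max}=\max_{i,j}|A_{i,j}|$. For symmetric $A$ we have $\|A\|_{\max}\le |A|_{\op}\le\max_i\sum_j|A_{i,j}|$. For a random variable or random vector $f$, we put $\|f\|^2=\E|f|^2$, where $|\cdot|$ is the Euclidean norm.

\section{Statement of the results}

For each $N\ge1$, let $A_N=(a^{(N)}_{i,j})_{i,j\in[N]}$ be a real symmetric random matrix whose entries on and above the diagonal are independent. The matrices share one probability space, and $s^{(N)}_{i,j}:=\E\{(a^{(N)}_{i,j})^2\}$.

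\begin{assumption}\label{as:moments}
(a) The entries are centered, $s^{(N)}_{i,j}\le1$, and $K:=\sup_{N,i,j}\E|a^{(N)}_{i,j}|^4<\infty$.

(b) For each $\e>0$, $\sum_{i,j}\PP(|a^{(N)}_{i,j}|\ge\e\sqrt N)\to0$ as $N\to\infty$.
\end{assumption}

Let $\mathbf C_k$ be the set of ordered rooted trees with $k$ edges, so that $|\mathbf C_k|\le4^k$, and put
\[
M_N(k):=\sum_{T\in\mathbf C_k}\ \sum_{\substack{\ell:V(T)\to[N]\\ \text{injective}}}\ \prod_{\{\alpha,\beta\}\in E(T)}s^{(N)}_{\ell(\alpha),\ell(\beta)}.
\]

\begin{assumption}\label{as:trees}
The limit $m_k:=\lim_{N\to\infty}M_N(k)/N^{k+1}$ exists for every $k\ge0$.
\end{assumption}

The numbers $m_k$ are at most $4^k$, and by Lemma \ref{lem:wigner} they are limits of even moments of probability measures. They are therefore the even moments of a unique symmetric probability measure $\mu$, which has compact support. This is the limiting spectral distribution of $A_N/\sqrt N$ considered in \cite{Zhu,CL}. All we use about its edge $\mu_\infty:=\max\operatorname{supp}\mu$ is that
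\begin{equation}\label{eq:edge}
\mu_\infty=\sup_{k\ge1}m_k^{1/2k}.
\end{equation}

There are two alternative conditions on the profile. The first is the following.

\begin{assumption}\label{as:doubling}
$s^{(N)}_{i,j}\le\min\{s^{(2N)}_{2i,2j},\,s^{(2N)}_{2i-1,2j},\,s^{(2N)}_{2i-1,2j-1}\}$ for all $N$ and all $i,j\in[N]$.
\end{assumption}

\begin{defn}
A graphon is a symmetric measurable function $U:[0,1]^2\to[0,1]$. We set
\[
\tau_k(U):=\sum_{T\in\mathbf C_k}\int_{[0,1]^{V(T)}}\prod_{\{\alpha,\beta\}\in E(T)}U(x_\alpha,x_\beta)\,dx .
\]
Let $I_i:=((i-1)/N,i/N]$, and let $W_N$ be the graphon equal to $s^{(N)}_{i,j}$ on $I_i\times I_j$. Its row-wise distance from $U$ is
\[
\delta_N(U):=\max_{i\in[N]}N\int_{I_i\times[0,1]}|W_N-U|.
\]
\end{defn}

\begin{assumption}\label{as:graphon}
There is a graphon $W$ with $\delta_N(W)\to0$.
\end{assumption}

Clearly $\|W_N-W\|_{L^1}\le\delta_N(W)\le N\|W_N-W\|_{L^1}$. Assumption 2.6 of \cite{CL} asks that $\|W_N-W\|_{L^1}=O(N^{-D})$ for every $D$, which forces $0\le W\le1$ almost everywhere. It thus implies Assumption \ref{as:graphon}, for which the rate $o(1/N)$ is already enough.

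If the word ``injective'' is dropped, $M_N(k)/N^{k+1}$ becomes $\tau_k(W_N)$, so the two differ by $O_k(1/N)$. Hence Assumption \ref{as:trees} says that $\tau_k(W_N)\to m_k$. Changing one factor at a time gives $|\tau_k(W_N)-\tau_k(W)|\le k4^k\|W_N-W\|_{L^1}$. Consequently, Assumption \ref{as:graphon} implies Assumption \ref{as:trees}, with $m_k=\tau_k(W)$.

The last assumption concerns almost sure convergence. It is weaker than \cite[Assumption 2.7]{CL}, where $4+\delta$ moments are required.

\begin{assumption}\label{as:domination}
There is a random variable $X\ge0$ with $\E X^4<\infty$ such that $\PP(|a^{(N)}_{i,j}|\ge t)\le\PP(X\ge t)$ for all $t\ge0$ and all $N,i,j$.
\end{assumption}

\begin{thm}\label{thm:main}
Let Assumption \ref{as:moments} hold, together with either Assumptions \ref{as:trees} and \ref{as:doubling} or Assumption \ref{as:graphon}. Then
\begin{equation}\label{eq:limit}
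\lim_{N\to\infty}\frac{|A_N|_{\op}}{\sqrt N}=\mu_\infty\quad\text{in probability.}
\end{equation}
The convergence is almost sure whenever $\|A_N\|_{\max}/\sqrt N\to0$ almost surely. Under Assumption \ref{as:domination}, this happens in each of the following cases.
\begin{itemize}
\item[(i)] There is a single array $(X_{i,j})_{1\le i\le j}$ of variables distributed as $X$ such that $|a^{(N)}_{i,j}|\le X_{i,j}$ for all $i\le j\le N$. Any sequence satisfying Assumption \ref{as:domination} can be realized in this way without changing the law of any $A_N$.
\item[(ii)] $\E X^6<\infty$, the joint law of the matrices being arbitrary.
\end{itemize}
\end{thm}

Case (i) includes the usual model, in which $A_N$ is the entrywise product of a deterministic matrix with entries in $[0,1]$ and the $N\times N$ corner of a fixed symmetric i.i.d.\ array. It is also the setting needed for the dyadic Borel--Cantelli argument in \cite[Lemma 3.3]{CL}.

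\begin{rem}\label{rem:counter}
The sixth moment in (ii) cannot be lowered. Fix $\delta\in(0,2)$ and a centered variable $a$ of variance $1$ with $\E|a|^{4+\delta}<\infty=\E a^6$. Let all the $a^{(N)}_{i,j}$, $1\le i\le j\le N$, $N\ge1$, be independent copies of $a$. Every hypothesis of \cite[Theorem 2.8]{CL} holds, with $W_N=W=1$. For $C>0$, put $p_N=\PP(|a|\ge C\sqrt N)$. Then $\sum_NN^2p_N=\infty$. The independent events $\{\|A_N\|_{\max}\ge C\sqrt N\}$ have probabilities at least $1-e^{-N^2p_N/2}$, so almost surely infinitely many of them occur. Thus $\limsup_N|A_N|_{\op}/\sqrt N=\infty$ almost surely. A failure of this kind under a fourth moment condition is also recorded in \cite[Appendix A]{GHLZ}.
\end{rem}

\section{Analysis of high order moments}

For a symmetric $N\times N$ matrix $S$ with nonnegative entries, let
\[
\rho(S):=\inf_{v\in(0,\infty)^N}\ \max_{i\in[N]}\Big\{\frac1{v_i}+\sum_jS_{i,j}v_j\Big\}.
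\]
This is Lehner's expression \cite{Lehner} with diagonal weights. We use only its definition.

\begin{prop}\label{prop:moments}
Let $Y$ be a symmetric $N\times N$ random matrix with independent centered entries on and above the diagonal. If $|Y_{i,j}|\le L$ and $\E Y_{i,j}^2\le S_{i,j}$ for all $i,j$, then for every $k\ge1$,
\[
\E\tr Y^{2k}\le N\big(\rho(S)+2kL\big)^{2k}.
\]
\end{prop}

\begin{proof}
Let $P_i$ be the operation of integrating out the variables $Y_{i,1},\dots,Y_{i,N}$, and let $Q_i=I-P_i$. By Fubini's theorem, the $P_i$ are commuting orthogonal projections on the space of square integrable functions of $Y$. Every polynomial $p$ of degree at most $k$ in the entries satisfies
\begin{equation}\label{eq:degree}
\sum_i\|Q_ip\|^2\le2k\|p\|^2.
\end{equation}
Indeed, as in \cite{ES}, $p$ is the orthogonal sum of the terms $p_J=\prod_{i\in J}Q_i\prod_{i\notin J}P_i\,p$ over $J\subset[N]$, and the left side equals $\sum_J|J|\,\|p_J\|^2$. A monomial of degree at most $k$ involves at most $2k$ indices and is annihilated by $Q_i$ for every other index $i$. So $p_J=0$ when $|J|>2k$, which proves \eqref{eq:degree}.

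Let $\mathcal H$ be the space of random vectors $f=(f_1,\dots,f_N)$ whose coordinates are such polynomials. Expanding $(f_i-P_jf_i)(f_j-P_if_j)$ gives
\[
f_if_j=f_i\,P_if_j+f_j\,P_jf_i-(P_jf_i)(P_if_j)+(Q_jf_i)(Q_if_j).
\]
Multiply by $Y_{i,j}$, take expectations and sum over $i,j$. The third term drops out, because neither of its factors depends on $Y_{i,j}$. With $\xi_i:=\sum_jY_{i,j}P_if_j$, we obtain
\begin{equation}\label{eq:identity}
\E\langle f,Yf\rangle=2\sum_i\E(f_i\xi_i)+\sum_{i,j}\E\big\{Y_{i,j}(Q_jf_i)(Q_if_j)\big\}.
\end{equation}
The entries of row $i$ are independent and centered, and the row is independent of $(P_if_j)_{j\in[N]}$. Hence
\[
\|\xi_i\|^2=\sum_j\E Y_{i,j}^2\,\|P_if_j\|^2\le\sum_jS_{i,j}\|f_j\|^2 .
\]
For any positive weights $v_i$, the first term on the right of \eqref{eq:identity} is therefore bounded in absolute value by
\[
\sum_i\Big(\frac{\|f_i\|^2}{v_i}+v_i\|\xi_i\|^2\Big)\le\sum_i\Big(\frac1{v_i}+\sum_jS_{i,j}v_j\Big)\|f_i\|^2,
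\]
and so by $\rho(S)\|f\|^2$. By Cauchy--Schwarz and \eqref{eq:degree}, the second term is bounded in absolute value by $L\sum_{i,j}\|Q_if_j\|^2\le2kL\|f\|^2$. Thus
\[
|\E\langle f,Yf\rangle|\le\Lambda\|f\|^2\quad\text{for all }f\in\mathcal H,\qquad \Lambda:=\rho(S)+2kL .
\]

A symmetric bilinear form has the same norm as its quadratic form, so $|\E\langle f',Yf\rangle|\le\Lambda\|f'\|\|f\|$ for all $f,f'\in\mathcal H$. Take $f=Y^{l-1}e_i$ and $f'=Y^le_i$, where $e_i$ is a coordinate vector and $1\le l\le k$. This gives $\|Y^le_i\|\le\Lambda\|Y^{l-1}e_i\|$, whence $\E\tr Y^{2k}=\sum_i\|Y^ke_i\|^2\le N\Lambda^{2k}$.
\end{proof}

We now bound $\rho(S_N)$, where $S_N:=(s^{(N)}_{i,j}/N)_{i,j\in[N]}$, in terms of tree densities.

\begin{prop}\label{prop:weights}
For every graphon $U$ and every $N$,
\[
\rho(S_N)\le\limsup_{k\to\infty}\tau_k(U)^{1/2k}+2\sqrt{\delta_N(U)}.
\]
\end{prop}

\begin{proof}
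Write $(Uh)(x)=\int_0^1U(x,y)h(y)\,dy$. Define $u_k(x)$ by the same formula as $\tau_k(U)$, but with the variable of the root fixed at $x$, so that $\int u_k=\tau_k(U)$ and $u_0=1$. Cutting the edge between the root and its first child splits a tree into an ordered pair of trees. Hence $u_{k+1}=\sum_{a+b=k}u_a\,Uu_b$.

For $z>\limsup_k\tau_k(U)^{1/2k}$, the function $g:=\sum_{k\ge0}z^{-2k-1}u_k\ge1/z$ is integrable, and the recursion gives $zg=1+g\,Ug$. That is, $1/g+Ug=z$ almost everywhere. For $\e>0$, the function $h:=\min(g,1/\e)$ then satisfies $1/h+Uh\le z+\e$ almost everywhere.

Take $v_i:=N\int_{I_i}h$. On $I_i$, the function $W_Nh$ is constant and equal to $(S_Nv)_i$. By Jensen's inequality,
\[
\frac1{v_i}+(S_Nv)_i\le N\int_{I_i}\Big(\frac1h+W_Nh\Big)\le z+\e+\frac{\delta_N(U)}{\e}.
\]
It remains to take the infimum over $z$ and $\e$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

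We first check that
\begin{equation}\label{eq:rho}
\limsup_{N\to\infty}\rho(S_N)\le\mu_\infty .
\end{equation}
Under Assumption \ref{as:graphon}, this is Proposition \ref{prop:weights} with $U=W$, since $\tau_k(W)=m_k\le\mu_\infty^{2k}$. Assumption \ref{as:doubling}, applied to $(i,j)$ and to $(j,i)$, says that $W_N\le W_{2N}$. With Assumption \ref{as:trees}, it gives $\tau_k(W_N)\le\lim_{r\to\infty}\tau_k(W_{2^rN})=m_k\le\mu_\infty^{2k}$, and we apply the proposition with $U=W_N$.

Next, write $A_N=A_N^{\le}+A_N^{>}$, where $A_N^{\le}$ keeps the entries of absolute value at most $N^{7/16}$, and put
\begin{equation}\label{eq:Y}
Y_N:=\frac{A_N^{\le}-\E A_N^{\le}}{\sqrt N},\qquad L_N:=2N^{-1/16}.
\end{equation}
The entries of $Y_N$ are centered, are bounded by $L_N$, and have variances at most $s^{(N)}_{i,j}/N$. Fix $\e>0$ and let $k=\lceil(\log N)^2\rceil$, so that $kL_N\to0$. By Markov's inequality, Proposition \ref{prop:moments} and \eqref{eq:rho}, for all large $N$,
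\[
\PP\big(|Y_N|_{\op}\ge\mu_\infty+2\e\big)\le\frac{\E\tr Y_N^{2k}}{(\mu_\infty+2\e)^{2k}}\le N\Big(\frac{\mu_\infty+\e}{\mu_\infty+2\e}\Big)^{2k}.
\]
The right side is summable in $N$, so $\limsup_N|Y_N|_{\op}\le\mu_\infty$ almost surely. In the other direction, for each fixed $k$, Lemma \ref{lem:wigner} gives $|Y_N|_{\op}^{2k}\ge N^{-1}\tr Y_N^{2k}\to m_k$ almost surely. By \eqref{eq:edge}, we conclude that $|Y_N|_{\op}\to\mu_\infty$ almost surely.

Lemma \ref{lem:truncation} now shows that
\begin{equation}\label{eq:master}
\Big|\frac{|A_N|_{\op}}{\sqrt N}-\mu_\infty\Big|\le\frac{2\|A_N\|_{\max}}{\sqrt N}+\eta_N,\qquad\text{where }\eta_N\to0\text{ almost surely.}
\end{equation}
By Assumption \ref{as:moments}(b) and the union bound, $\|A_N\|_{\max}/\sqrt N\to0$ in probability. This proves \eqref{eq:limit}.

\subsection{Almost sure convergence}

By \eqref{eq:master}, it is enough to show that $\|A_N\|_{\max}/\sqrt N\to0$ almost surely. Fix $\e>0$.

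In case (i), $\sum_{i\le j}\PP(X_{i,j}\ge\e\sqrt j)=\sum_jj\,\PP(X\ge\e\sqrt j)$ is finite because $\E X^4<\infty$. So almost surely $X_{i,j}<\e\sqrt j$ for all but finitely many pairs, and $\|A_N\|_{\max}\le\e\sqrt N$ for all large $N$.

To realize a given sequence as in (i), take independent uniform variables $\omega_{i,j},\omega'_{i,j}$ on $(0,1)$, for $i\le j$. Define $X_{i,j}$ and each $|a^{(N)}_{i,j}|$ by evaluating their quantile functions at $\omega_{i,j}$. Use $\omega'_{i,j}$ to draw the sign of $a^{(N)}_{i,j}$ from its conditional law given the absolute value. Each $A_N$ has the required law, and Assumption \ref{as:domination} gives $|a^{(N)}_{i,j}|\le X_{i,j}$.

In case (ii), $\sum_N\PP(\|A_N\|_{\max}\ge\e\sqrt N)\le\sum_NN^2\,\PP(X\ge\e\sqrt N)$ is finite because $\E X^6<\infty$, and the Borel--Cantelli lemma applies. \qed

\section{Examples}

The proof uses the profile only through Assumption \ref{as:trees} and \eqref{eq:rho}. Under Assumption \ref{as:moments}, the conclusions of Theorem \ref{thm:main} therefore hold for the following models, which need separate arguments in \cite{CL}.

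\smallskip
\noindent\textsc{Continuous profiles and band matrices.} Suppose that $\max_{i,j}|s^{(N)}_{i,j}-W(i/N,j/N)|\to0$ for a continuous graphon $W$. Then $W_N\to W$ uniformly, and Assumption \ref{as:graphon} holds. It also holds for $s^{(N)}_{i,j}=\mathbf 1_{|i-j|\le pN}$, because $\delta_N(W)\le4/N$ for $W(x,y)=\mathbf 1_{|x-y|\le p}$.

\smallskip
\noindent\textsc{Step profiles.} Split $[N]$ into a fixed number of consecutive intervals $J^{(N)}_p$ with $|J^{(N)}_p|/N\to\gamma_p>0$, and let $s^{(N)}_{i,j}=\sigma_{p,q}^2$ on $J^{(N)}_p\times J^{(N)}_q$. Then $W_N$ converges almost everywhere to a step graphon $W$, so $m_k=\tau_k(W)$. Also $\tau_k(W_N)\le\theta_N^{k+1}m_k$, where $\theta_N:=\max_p|J^{(N)}_p|/(N\gamma_p)\to1$. Proposition \ref{prop:weights} with $U=W_N$ gives $\rho(S_N)\le\sqrt{\theta_N}\,\mu_\infty$.

\smallskip
\noindent\textsc{Generalized step profiles.} Suppose that Assumption \ref{as:trees} holds, and that setting at most $o(N)$ variances in each row to zero produces graphons $W_N'$ with $W'_N\le W'_{2N}$. This is the property of generalized step functions that is used in \cite[Section 5]{CL}. Then $\tau_k(W'_N)\le\tau_k(W_{2^rN})$ for every $r$, so $\tau_k(W'_N)\le m_k$. Since $\delta_N(W_N')\to0$, the choice $U=W_N'$ gives \eqref{eq:rho}.

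\begin{rem}
The sufficient condition $\|W_N-W\|_{L^1}=o(1/N)$ cannot be relaxed to $O(1/N)$. If $A_N$ has random signs in its first row and column and zeros elsewhere, then $\|W_N\|_{L^1}\le2/N$ and $\mu_\infty=0$, while $|A_N|_{\op}\ge\sqrt N$.
\end{rem}

\section{Two technical lemmas}

Both lemmas are classical in substance, and we prove them to keep the paper self-contained. They concern the matrices $Y_N$ of \eqref{eq:Y} under Assumption \ref{as:moments}(a).

\begin{lem}\label{lem:truncation}
Almost surely, for all large $N$,
\[
\Big|\frac{A_N}{\sqrt N}-Y_N\Big|_{\op}\le\frac{2\|A_N\|_{\max}}{\sqrt N}+KN^{-13/16}.
\]
\end{lem}

\begin{proof}
We have $A_N-\sqrt N\,Y_N=A_N^{>}-\E A_N^{>}$. The entries of $\E A_N^>$ are at most $KN^{-21/16}$ in absolute value, so $|\E A_N^>|_{\op}\le KN^{-5/16}$. Each entry of $A_N^>$ is nonzero with probability at most $KN^{-7/4}$. The probability that some row has three nonzero entries is thus at most $N^4(KN^{-7/4})^3=K^3N^{-5/4}$, which is summable. If there is no such row, the row sum bound gives $|A_N^>|_{\op}\le2\|A_N\|_{\max}$.
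\end{proof}

\begin{lem}\label{lem:wigner}
Under Assumption \ref{as:trees}, $N^{-1}\tr Y_N^{2k}\to m_k$ almost surely for each fixed $k\ge1$.
\end{lem}

\begin{proof}
Implicit constants depend on $k$. Write $\tr Y_N^{2k}=\sum_wY_w$, where $w$ runs over the cycles of length $2k$ in $[N]$ and $Y_w$ is the product of the entries along $w$.

Consider one cycle, or two cycles with a common edge. Let $n\in\{2k,4k\}$ be the total number of steps and $q$ the number of vertices, and suppose that every undirected edge is used at least twice in total. The resulting graph is connected. Keep two factors for each edge of a spanning tree and bound all other factors by $L_N$. This shows that $\E|Y_w|$, respectively $\E|Y_wY_{w'}|$, is at most
\begin{equation}\label{eq:cycle}
N^{-(q-1)}L_N^{\,n-2(q-1)}.
\end{equation}
There are $O(N^q)$ configurations with $q$ vertices, so those with $q\le n/2$ contribute $O(NL_N^2)$ in all. The only other possibility is $q=n/2+1$, in which case the graph is a tree and every edge is used exactly twice.

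In $\E\tr Y_N^{2k}$, cycles that use some edge only once contribute zero. The cycles with $q=k+1$ are the contours of the injectively labelled trees of $\mathbf C_k$. They contribute $N^{-k}M_N(k)$, except that each $s^{(N)}_{i,j}$ is replaced by $N\,\E(Y_N)_{i,j}^2$, which differs from it by at most $2KN^{-7/8}$. Hence $N^{-1}\E\tr Y_N^{2k}\to m_k$.

The covariance of $Y_w$ and $Y_{w'}$ vanishes unless the two cycles share an edge and every edge is used at least twice in total. Such a pair has $q\le2k$, since a cycle on a tree uses each edge an even number of times and the shared edge would then be used at least four times. The product $|\E Y_w\,\E Y_{w'}|$ is also bounded by \eqref{eq:cycle}, because it vanishes unless each cycle uses each of its own edges at least twice. Therefore $N^{-1}\tr Y_N^{2k}$ has variance $O(L_N^2/N)=O(N^{-9/8})$. Chebyshev's inequality and the Borel--Cantelli lemma finish the proof.
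\end{proof}

\end{document}
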